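\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ebf}{\mathbf{E}}
\newcommand{\PCob}{{\underline\Omega}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\dbe}{\mathrm{dbe}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Van}{\mathrm{V}}
\newcommand{\hook}{\hookrightarrow}
\newcommand{\ol}{\overline}
\newcommand{\wtil}{\widetilde}

\theoremstyle{plain}
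\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Chow's lemma by derived blowups]{Chow's lemma by derived blowups and the motivic Steenrod problem for proper maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chow's lemma replaces a proper scheme by a projective one, but $K$-theory and motivic cohomology usually cannot be pushed forward along the resulting map. We prove a version in which they can: every proper morphism becomes projective after finitely many derived blowups of its source in derived-lci centers. In the same way, every quasi-compact quasi-separated derived scheme acquires an ample family of line bundles, and every proper algebraic space over a noetherian ring becomes projective. We use this to construct Gysin maps in non-$\Ab^1$-invariant cohomology theories along all proper derived-lci morphisms, a problem left open by Annala and Shin. The proper and projective forms of their motivic Steenrod problem turn out to be equivalent, and with rational coefficients the answer is positive for every quasi-compact quasi-separated scheme over a field.
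\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Chow's lemma says that every complete variety is birationally dominated by a projective one. It is the usual way of removing projectivity hypotheses from statements about coherent sheaves and algebraic cycles, since these can be pushed forward along any proper map. For instance, this is how Fulton and Gillet extended the homological Riemann--Roch theorem to arbitrary varieties \cite{FG}.

For the cohomological invariants of singular schemes, the lemma is much less useful. Perfect complexes can in general be pushed forward only along maps of finite Tor-dimension. Algebraic cobordism \cite{An} and the motivic cohomology of Elmanto--Morrow \cite{EM} call for more: the map should be derived-lci, that is, quasi-smooth. This is one reason why the intersection theory of singular schemes is usually developed for projective morphisms, and for schemes with an ample family of line bundles. We are led to the following question.

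\begin{quest}\label{quest:main}
Is every proper scheme the target of a derived-lci morphism from a projective scheme that is an isomorphism over a dense open subset?
\end{quest}

If the source has to be a variety, the answer is no. Schr\"oer constructed a proper normal surface $X$ with trivial Picard group \cite{Sch}. Suppose that $\pi\colon X'\to X$ is a birational morphism of finite Tor-dimension from a projective variety, and let $H$ be a hyperplane section that is not contracted. Away from finitely many points, $\det R\pi_*\Oc(H)$ is the line bundle of a non-zero effective divisor, so it is non-trivial, which is absurd.

Our main result is that the answer is always yes if the source may be a derived scheme. Moreover, the morphism can be taken to be a finite composition of derived blowups along derived regular embeddings, in the sense of Khan--Rydh \cite{KR}. We call the compositions that we use \emph{blowup sequences} (Definition~\ref{def:seq}).

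\begin{thm}[Main theorem]\label{thm:main}
\
\begin{enumerate}
\item Let $X\to S$ be a proper morphism of qcqs derived schemes. Then there is a blowup sequence $X'\to X$ such that $X'$ admits a closed embedding into $\Pb^N_S$ over $S$.
\item If $S$ is the spectrum of a noetherian ring, the same holds for every proper derived algebraic space $X$ over $S$, and $X'\to X$ can be chosen to be an isomorphism over a dense open subset of $X$.
\item Every qcqs derived scheme $X$ admits a blowup sequence $X'\to X$ such that $X'$ has an ample family of line bundles.
\end{enumerate}
\end{thm}

Pullback along a derived blowup is fully faithful. Thus the perfect complexes on any proper algebraic space over a noetherian ring embed into those on a projective derived scheme, and its $K$-theory splits off as a direct summand (Corollary~\ref{cor:perf}).

We deduce Theorem~\ref{thm:main} from the next result, which says that blowup sequences can replace the admissible blowups of Raynaud--Gruson \cite{RG}.

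\begin{thm}\label{thm:cartier}
Let $X$ be a qcqs derived algebraic space, $U\subset X$ a quasi-compact open subspace, and $I$ a finite type ideal on $X_\cl$ that is trivial on $U$. Then there is a blowup sequence $X'\to X$, with centers disjoint from $U$, such that
\begin{enumerate}
\item[(a)] $X'\setminus U$ is the support of a virtual Cartier divisor;
\item[(b)] $I$ generates an invertible ideal on the schematic closure of $U_\cl$ in $X'_\cl$.
\end{enumerate}
\end{thm}

\begin{rem}[Earlier results]
If $X$ has an ample line bundle, then every finite type ideal is generated by a section of a vector bundle, and one derived blowup proves Theorem~\ref{thm:cartier}. This observation goes back to the proof of Weibel's conjecture by Kerz--Strunk--Tamme \cite{KST}, and was developed for derived schemes by Kelly--Saito--Tamme \cite[Lemma~2.6, Theorem~3.2]{KeST}. The content of our theorems is that no supply of vector bundles on $X$ is needed. Other forms of Chow's lemma in derived geometry can be found in \cite[\S 5.5]{SAG} and \cite[Lemma~17.7]{CMS}. They do not assert that the cover is derived-lci.
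\end{rem}

\subsection{Relation to the motivic Steenrod problem and algebraic cobordism}

For a scheme $X$ over a field, write $\CH^n(X)=H^{2n,n}_\mot(X;\Zb)$. The motivic Steenrod problem of Annala and Shin \cite{AS} asks whether this group is generated by the classes $f_!(1_V)$ of projective derived-lci maps $f\colon V\to X$. They showed that this can fail at every prime invertible in the field, and Annala--Elmanto \cite{AE} did the same at the characteristic.

Projectivity enters this picture in two places. First, the natural analogue of a closed manifold is a \emph{proper} derived-lci map, but the construction of $f_!$ for such maps was left open \cite[Remark~1.3]{AS}. Second, the analogue of Thom's positive answer with rational coefficients \cite{Th} was obtained only for finite-dimensional schemes with an ample family of line bundles \cite[\S 1.1]{AS}. We remove both restrictions.

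\begin{thm}\label{thm:steenrod}
\
\begin{enumerate}
\item Let $\Ebf$ be an oriented homotopy commutative motivic ring spectrum satisfying derived blowup excision, for example motivic cohomology. Its Gysin maps extend uniquely to functorial pushforwards along all proper derived-lci morphisms of qcqs derived schemes. These satisfy base change and the projection formula.
\item The classes $f_!(1_V)$ of proper derived-lci maps generate the same subgroup of $\Ebf^{2*,*}(X)$ as those of projective ones.
\item For every qcqs scheme $X$ over a field, these classes span $\CH^*(X)\otimes\Qb$.
\end{enumerate}
\end{thm}

By (2), the counterexamples of \cite{AS,AE} remain counterexamples when proper maps are allowed. Part (1) builds on Tang's Gysin maps for embeddings \cite{Ta} and on their extension to projective maps in \cite{AS}. In $\Ab^1$-invariant theories, pushforwards along proper derived-lci maps are due to Khan \cite{Kh2}. For a six-functor approach to Gysin maps without $\Ab^1$-invariance, see \cite{6FF}.

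We also extend two theorems of Annala on the precobordism ring, the projective bundle formula and the Conner--Floyd isomorphism
\[
\Zb_m\otimes_\Lb\PCob^*(X)\cong K_0(X),
\]
to all noetherian derived schemes of finite Krull dimension (Theorem~\ref{thm:CF}). So the Grothendieck group of perfect complexes on any such scheme has a presentation by cycles and cobordisms.

\subsection{Structure of the argument}

Let $X$ be a scheme with an affine cover $U_1,\dots,U_r$. Once each $X\setminus U_i$ supports a virtual Cartier divisor, we can clear denominators in the coordinates of $U_i$, and Theorem~\ref{thm:main} follows quickly. If $r=2$, then $X\setminus U_1$ lies in $U_2$, where it has global equations, and we can blow it up. In general, we have to handle a closed set $T$ that meets many charts. We induct on the number of charts, writing $T=B\sqcup C$, where $B$ is closed and needs fewer charts, and $C$ lies in a single chart. The induction step goes as follows.
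\begin{enumerate}
\item After blowups over $B$, the chart of $C$ extends to a neighborhood of the closure of $C$, and so do the equations of $C$.
\item The vanishing locus of the extended equations is derived-lci, but it need not be closed in $X$, because of its part lying over $B$. We remove the unwanted part by one more equation. This equation comes from an idempotent, and is identically zero on $C$.
\item The result is a derived regular embedding into $X$, which we blow up. The remaining discrepancy lies over $B$, and is handled by the induction hypothesis.
\end{enumerate}
Derived geometry is needed in step (2): imposing the equation $0=0$ changes the virtual codimension but not the underlying scheme. This is a geometric counterpart of the theorem of Thomason--Trobaugh that $P\oplus P[1]$ extends from an open subset even when the perfect complex $P$ does not \cite{TT}. The use of an idempotent as one extra generator of an ideal is familiar from the work of Mohan Kumar \cite{MK}.

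\subsection{Conventions}

Derived schemes and derived algebraic spaces are modeled on animated rings. \emph{All schemes and algebraic spaces, including open subspaces, are assumed to be qcqs.} The words proper, separated, finite, finite type and embedding refer to the classical truncation $X_\cl$. A morphism to $S$ is \emph{projective} if it factors through a closed embedding into some $\Pb^n_S$. Such morphisms are stable under composition and base change, and if $g\circ f$ is projective and $g$ is separated, then $f$ is projective. Derived-lci maps have constant virtual relative dimension.

An \emph{ideal on $X$} is a quasi-coherent ideal of finite type on $X_\cl$. The vanishing sets $\Van(I)$ of ideals are exactly the constructible closed subsets. We freely use that ideals extend from open subspaces, and that every quasi-coherent ideal is a filtered union of ideals of finite type \cite{RG,Stacks}. For an open $U\subset X$, we write $\ol U$ for the schematic closure of $U_\cl$ in $X_\cl$. A locally principal ideal on $\ol U$ that is trivial on $U$ is invertible.

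\section{Background and preliminary results}

Section~\ref{subsect:blowups} collects the facts on derived blowups that we need, and Section~\ref{subsect:ample} those on ample line bundles. In Section~\ref{subsect:etale}, which is entirely classical, we show how to extend \'etale neighborhoods across a boundary.

\subsection{Derived blowups}\label{subsect:blowups}

A \emph{derived regular embedding} of virtual codimension $c$ is locally the derived vanishing locus of $c$ functions. Equivalently, it is a closed embedding that is derived-lci of virtual relative dimension $-c$ \cite[\S 2.3]{KR}. A \emph{virtual Cartier divisor} $D$ is the derived vanishing locus of a section of a line bundle $\Oc(D)$. Such divisors can be added, and can be pulled back along arbitrary maps.

\begin{thm}[Khan--Rydh {\cite[\S 4.1]{KR}}]\label{thm:KR}
Let $Z\hook X$ be a derived regular embedding of virtual codimension $c\geq1$, with normal bundle $N$. The derived blowup $b\colon\Bl_Z(X)\to X$ has the following properties.
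\begin{enumerate}
\item It commutes with base change, is proper and derived-lci of virtual relative dimension $0$, and is an isomorphism over $X\setminus Z$.
\item The exceptional divisor $E$ is a virtual Cartier divisor, isomorphic to the bundle $\Pb(N)$ of lines in $N$. The ideal of $E_\cl$ is generated by the ideal of $Z_\cl$.
\item Suppose that $Z$ is the derived vanishing locus of sections $t_1,\dots,t_c$ of a line bundle $M$, and let $Q=\Oc^c/\Oc(-1)$ on $\Pb^{c-1}_X$. Then $\Bl_Z(X)\hook\Pb^{c-1}_X$ is the derived vanishing locus of the induced section of $Q\otimes M$, and $\Oc(-E)\cong\Oc(1)\otimes M^{-1}$. Over $X\setminus Z$, it is the graph of $[t_1:\dots:t_c]$.
\item The fibre of $\Bl_{\infty\times Z}(\Pb^1\times X)$ over $\infty$ is the sum of the virtual Cartier divisors $\Bl_Z(X)$ and $\Pb(N\oplus\Oc)$.
\end{enumerate}
\end{thm}

\begin{defn}\label{def:seq}
A \emph{blowup sequence} is a finite composition of derived blowups along derived regular embeddings of constant virtual codimension, each of whose normal bundles has a line subbundle. For an open $U\subset X$, a blowup sequence $X'\to X$ is \emph{$U$-admissible} if all of its centers lie over $X\setminus U$. We then identify $U$ with its preimage.
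\end{defn}

The condition on normal bundles comes for free in our construction, and is needed only in Section~\ref{subsect:cob}.

\subsection{Ample line bundles}\label{subsect:ample}

By a section of a quasi-coherent complex $\Fc$ we mean an element of $\pi_0\Gamma(X,\Fc)$. The non-vanishing locus of a section $s$ of a line bundle is denoted by $X_s$. The two lemmas below are standard, compare \cite{An,KeST}.

\begin{lem}[Clearing denominators]\label{lem:clear}
Let $s$ be a section of a line bundle $L$ on a derived algebraic space $X$, and let $x$ be a section of $\Fc$ over $X_s$. For all large $n$, the section $s^nx$ extends to a section of $\Fc\otimes L^n$ that is divisible by $s$.
\end{lem}
\begin{proof}
If $j\colon X_s\to X$ is the inclusion, then $j_*j^*\Fc$ is the colimit of the $\Fc\otimes L^n$ along multiplication by $s$. As $X$ is qcqs, $\Gamma(X,-)$ commutes with filtered colimits \cite[\S 3.4.2]{SAG}. So some $s^nx$ extends, and we multiply by $s$ once more.
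\end{proof}

A line bundle $L$ on a derived scheme $X$ is \emph{ample} if $X$ is covered by affine opens of the form $X_s$, with $s$ a section of a positive power of $L$. If $X$ has such a cover with sections of arbitrary line bundles, then $X$ has an \emph{ample family}. By Lemma~\ref{lem:clear}, in either case the affine opens of this form are a basis of the topology.

\begin{lem}\label{lem:ample}
Let $X$ be a derived scheme.
\begin{enumerate}
\item If $L$ is ample and $b\colon\Bl_Z(X)\to X$ is a derived blowup, then $b^*L^a(-E)$ is ample for some $a>0$.
\item If $L$ is ample, then every ideal on $X$ is generated by finitely many sections of some $L^a$.
\item If $X$ has an ample family, then $K_0(X)$ is generated by vector bundles.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), cover $X$ by affines $X_{s_i}$ over which $Z$ is a derived vanishing locus of functions, with all $s_i$ of the same degree. Over $X_{s_i}$, the homogeneous coordinates of Theorem~\ref{thm:KR}(3) are sections $t_{ij}$ of $\Oc(-E)$ whose non-vanishing loci form an affine cover. Now extend the $s_i^nt_{ij}$ by Lemma~\ref{lem:clear}, with the same $n$ for all of them.

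The same lemma shows that, for every $\Fc$, the sheaf $\pi_0\Fc$ is generated by the images of maps from line bundles to $\Fc$. If $L$ is ample, then the images of maps $L^{-a}\to\Fc$, for a single suitable $a$, generate a subsheaf containing any given subsheaf of finite type. Applying this to the fibre of $\Oc_X\to\Oc_{X_\cl}/I$ proves (2). For (3), let $P$ be perfect of Tor-amplitude $[0,n]$ with $n>0$. There is a map $\Ec\to P$ from a vector bundle that is surjective on $\pi_0$. Its fibre has Tor-amplitude $[0,n-1]$, and we conclude by induction.
\end{proof}

\subsection{Extending \'etale neighborhoods}\label{subsect:etale}

In this subsection, all algebraic spaces are classical. Whether an \'etale morphism is an isomorphism over a locally closed subspace depends only on the underlying set of the subspace. We need the flattening theorem in the following form \cite[I, 5.7.9]{RG}.

\begin{thm}[Raynaud--Gruson]\label{thm:RG}
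Let $Q\to Y$ be a morphism of finite type that is flat and of finite presentation over an open $W\subset Y$. Then there is an ideal $J$ on $Y$, trivial on $W$, such that the strict transform of $Q$ is flat and of finite presentation over $\Bl_J(Y)$.
\end{thm}

\begin{lem}\label{lem:spread}
Let $W\subset Y$ be open, let $C$ be a constructible closed subset of $W$, and let $H\to W$ be a separated \'etale morphism that is an isomorphism over $C$. Then there is an ideal $J$ on $Y$, trivial on $W$, and an \'etale morphism $\wtil H\to\Bl_J(Y)$ that restricts to $H$ over $W$ and is an isomorphism over the closure of $C$.
\end{lem}
\begin{proof}
By Zariski's main theorem, $H$ is open in a finite $Y$-space $P$. The copy of $C$ in $H$ is finite over $W$, hence closed in $P_W$. Thus $C$ and $P_W\setminus H$ are disjoint constructible closed subsets of $P_W$. Choose ideals $\mathfrak c$ and $\mathfrak r$ on $P$ that cut them out over $W$, and let $P'\to P$ be the blowup of $\mathfrak e=\mathfrak c+\mathfrak r$. On $P'$ we have $\mathfrak c=\mathfrak e\mathfrak c'$ and $\mathfrak r=\mathfrak e\mathfrak r'$, with $\mathfrak c'+\mathfrak r'=\Oc$. Therefore
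\[
Q:=P'\setminus\Van(\mathfrak r')
\]
is separated and of finite type over $Y$, and $Q_W=H$. It contains the closed subspace $F=\Van(\mathfrak c')$, which is proper over $Y$ and contains $C$.

Apply Theorem~\ref{thm:RG} to $Q$. Let $\wtil Q\to\wtil Y=\Bl_J(Y)$ be the strict transform, and let $\ol C\subset\wtil Y$ be the closure of $C$ with its reduced structure. The morphism
\[
q\colon\wtil Q\times_{\wtil Y}\ol C\to\ol C
\]
is flat, separated and of finite presentation, and it is an isomorphism over the schematically dense open $C$. Its diagonal is a closed embedding that is an isomorphism over the preimage of $C$, and this preimage is schematically dense by flatness. Hence $q$ is a monomorphism, and therefore an open embedding. The image of $\wtil Q\cap(F\times_Y\wtil Y)$ in $\wtil Y$ is closed and contains $C$, so $q$ is surjective. Thus $q$ is an isomorphism.

It follows that the flat morphism $\wtil Q\to\wtil Y$ is \'etale at every point over $\ol C$. We take for $\wtil H$ a quasi-compact open subspace of its \'etale locus that contains $H$ and the preimage of $\ol C$.
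\end{proof}

\begin{lem}\label{lem:push}
Let $i\colon Y_0\hook Y$ be a closed embedding. Every \'etale morphism $H_0\to Y_0$ is the pullback of an \'etale morphism of algebraic spaces $H\to Y$.
\end{lem}
\begin{proof}
Write $Y_0$ as a filtered intersection of finitely presented closed subspaces. As $H_0\to Y_0$ is of finite presentation, it descends to one of them, so we may assume that $i$ is finitely presented. The \'etale sheaf of sets $i_*H_0$ restricts to $H_0$ on $Y_0$ and to the final sheaf on the complement. It is therefore constructible, and constructible sheaves are represented by \'etale algebraic spaces of finite presentation (see \cite[\S 1]{Ry}).
\end{proof}

The space $H$ in Lemma~\ref{lem:push} need not be separated. This will do no harm, as Lemma~\ref{lem:clear} only requires it to be qcqs.

\section{Turning closed subsets into virtual Cartier divisors}

In this section we prove Theorem~\ref{thm:cartier}. We start with the invariant on which we induct.

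\begin{defn}
Let $X$ be a derived algebraic space. A \emph{chart} for a locally closed subset $C$ is an \'etale morphism $H\to X$ from a derived scheme that is an isomorphism over $C$, together with a line bundle $L$ on $X$ whose pullback to $H$ is ample. The \emph{length} of a constructible closed subset $T$ is the least $m$ for which there is a chain
\[
\emptyset=T_0\subset T_1\subset\dots\subset T_m=T
\]
of constructible closed subsets such that every $T_i\setminus T_{i-1}$ has a chart.
\end{defn}

It is important that $L$ is defined on all of $X$. Note also that $H$ is separated, as it carries an ample line bundle.

\begin{lem}\label{lem:length}
Every constructible closed subset $T$ has finite length. If $\pi\colon X'\to X$ is a blowup sequence, then the length of any constructible closed subset of $\pi^{-1}(T)$ is at most the length of $T$.
\end{lem}
\begin{proof}
There are opens $\emptyset=W_0\subset\dots\subset W_n=X$ and \'etale maps from affine schemes to $W_i$ that are isomorphisms over $W_i\setminus W_{i-1}$ \cite[Theorem~3.4.2.1]{SAG}. For a scheme, an affine open cover provides these. With $L=\Oc$, the chain $T_i=T\setminus W_{n-i}$ proves the first claim. By Lemma~\ref{lem:ample}(1), a chart $(H,L)$ for $C$ induces a chart $(b^{-1}H,\,b^*L^a(-E))$ for the preimage of $C$ under a derived blowup $b$. A chart for a set is also a chart for its locally closed subsets, and the second claim follows.
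\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cartier}]
We induct on the length $m$ of $T=X\setminus U$, for all triples $(X,U,I)$ at once. If $m=0$, there is nothing to prove. Suppose that $m>0$. A factor of an invertible ideal is invertible, so after multiplying $I$ by an ideal with vanishing set $T$, we may assume that $\Van(I)=T$.

Choose a constructible closed $B\subset T$ of length less than $m$ such that $C=T\setminus B$ has a chart $(H,L)$. Set $W=X\setminus B$, and replace $H$ by $H\times_XW$. We will repeatedly replace $X$ by a $U$-admissible blowup sequence, keeping the same letters for the pullbacks of all subsets, ideals, divisors, line bundles and \'etale maps. By Lemma~\ref{lem:length}, the induction hypothesis remains applicable to the constructible closed subsets of $B$. The first two steps do not change anything over $W$.

\smallskip
\emph{Step 1: extending the chart.} Let $J$ and $\wtil H$ be obtained by applying Lemma~\ref{lem:spread} to the truncations of $X$, $W$ and $H$. By the induction hypothesis for $(X,W,J)$, we may assume that $B$ is the support of a virtual Cartier divisor $D$, with defining section $d$, and that $\ol W$ maps to the classical blowup of $J$. Pull $\wtil H$ back to $\ol W$, extend it to $X_\cl$ by Lemma~\ref{lem:push}, and lift it to $X$, which has the same \'etale site as $X_\cl$. We obtain an \'etale morphism
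\[
H'\to X
\]
that restricts to $H$ over $W$ and is an isomorphism over the closure of $C$. That closure is a filtered intersection of finitely presented closed subspaces contained in $\Van(I)$. Hence $H'\to X$ is an isomorphism over some constructible closed set $Z$ with $C\subset Z\subset T$. In particular,
\[
T=Z\cup B\qquad\text{and}\qquad Z\setminus B=C.
\]

\smallskip
\emph{Step 2: separating $Z$ from $B$.} Apply the induction hypothesis to the complement of $Z\cap B$ and the unit ideal. We may then assume that $Z\cap B$ is the support of a virtual Cartier divisor $D'$, with defining section $d'$. Pulling back preserves the two displayed equalities and the properties of $D$, and $H'\to X$ remains an isomorphism over $Z$.

\smallskip
\emph{Step 3: constructing a center.} By Lemma~\ref{lem:ample}(2), there are sections $g_1,\dots,g_r$ of some $L^a$ over $H$ that generate the pullback of $I$. Since $H=H'_d$, Lemma~\ref{lem:clear} extends the $d^ng_i$ to sections of $L^a(nD)$ over $H'$ that are divisible by $d$. Let $K\hook H'$ be their derived vanishing locus. Its underlying set is the preimage of $T$.

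The preimages $K_Z$ and $K_B$ of $Z$ and $B$ are closed subsets that cover $K$, and they meet exactly in the vanishing set of $d'$. Thus $K_{d'}$ is the disjoint union of the two open subspaces $K_Z\cap K_{d'}$ and $K_B\cap K_{d'}$, and the first of these is $K\times_XW$. Let $\epsilon$ be the function on $K_{d'}$ that is $0$ on the first subspace and $1$ on the second. By Lemma~\ref{lem:clear}, some $(d')^l\epsilon$ extends to a section $e$ of $\Oc(lD')$ over $K$ that is divisible by $d'$. Let
\[
\Sigma\hook K
\]
be the derived vanishing locus of $e$. Its underlying set is $K_Z$.

We claim that $\Sigma\to X$ is a closed embedding. Let $I_Z$ be an ideal on $X$ with vanishing set $Z$. Some power $I_Z^j$ vanishes on $\Sigma_\cl$, so $\Sigma_\cl$ is a closed subspace of
\[
H'\times_X\Van(I_Z^j)\cong\Van(I_Z^j),
\]
which proves the claim. The map $\Sigma\to X$ is also derived-lci, being the composition of two derived regular embeddings and an \'etale map. It is therefore a derived regular embedding of virtual codimension $r+1$ with image $Z$. Its normal bundle contains the normal bundle of $\Sigma$ in $K$ as a line subbundle. Finally, $e$ is zero over $W$, so the ideal of $\Sigma_\cl$ agrees with $I$ over $W$.

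\smallskip
\emph{Step 4: blowing up.} Replace $X$ by $\Bl_\Sigma(X)$, with exceptional divisor $E$. The support of $E+D$ is $Z\cup B=T$. This proves (a), and (a) persists under further $U$-admissible blowups.

Let $I_E$ and $I_D$ be the ideals of $E_\cl$ and $D_\cl$. They are invertible on $\ol U$, and $I=I_E$ over $W$ by Theorem~\ref{thm:KR}(2). Hence $I\cdot I_D^n\subset I_E$ for some $n$, and there is an ideal $\mathfrak b$ on $\ol U$, trivial over $W$, such that
\begin{equation}\label{eq:factor}
I\cdot I_D^n=\mathfrak b\cdot I_E\qquad\text{on }\ol U.
\end{equation}
Choose an ideal on $X$ that maps onto $\mathfrak b$, and add to it a power of $I_D$ whose image lies in $\mathfrak b$. The result is an ideal $\mathfrak b'$ on $X$ that is trivial on $W$ and still maps onto $\mathfrak b$.

Apply the induction hypothesis to $(X,W,\mathfrak b')$. Then $\mathfrak b'$ becomes invertible on $\ol W$. On $\ol U\subset\ol W$ it is locally principal and trivial over $U$, hence invertible. The new $\ol U$ maps to the old one, so Eq.~\eqref{eq:factor} still holds. Its right hand side is now invertible, and therefore so is $I$.
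\end{proof}

\section{Chow's lemma by derived blowups}

We now prove Theorem~\ref{thm:main}. Schemes are treated in Section~\ref{subsect:schemes}. In Section~\ref{subsect:spaces}, we show that a separated algebraic space becomes a scheme after a blowup sequence.

\subsection{The case of schemes}\label{subsect:schemes}

\begin{prop}\label{prop:cover}
Let $U_1,\dots,U_r$ be an affine open cover of a derived scheme $X$, and let $U=\bigcap_iU_i$.
\begin{enumerate}
\item There is a $U$-admissible blowup sequence $Y\to X$ such that $Y$ has an ample family.
\item Suppose that $X$ is of finite type over a derived scheme $S$. Then there is a $U$-admissible blowup sequence $\pi\colon X'\to X$ and an $S$-morphism $\phi\colon X'\to\Pb^N_S$ that restricts to a locally closed embedding on each $\pi^{-1}(U_i)$.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Theorem~\ref{thm:cartier} to the preimages of $U_1,\dots,U_r$ in turn. We obtain $Y\to X$ and sections $d_i$ of line bundles such that $Y_i:=Y_{d_i}$ is the preimage of $U_i$. By Lemma~\ref{lem:ample}(1), there is a line bundle $L_i$ on $Y$ that is ample on $Y_i$. Choose finitely many sections $s_k$ of some $L_i^a$ over $Y_i$ whose non-vanishing loci form an affine cover of $Y_i$. By Lemma~\ref{lem:clear}, the $d_i^ns_k$ extend to sections over $Y$ with the same non-vanishing loci. This proves (1).

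For (2), fix $i$. Each affine $(Y_i)_{s_k}$ has functions $x_{kl}$ defining a locally closed embedding into an affine space over $S$ \cite[Tag~04II]{Stacks}. For large $m$, the sections $s_k^m$ and $s_k^mx_{kl}$ extend to $Y_i$, and together they define a locally closed embedding $\phi_i\colon Y_i\to\Pb^{n_i}_S$. After multiplication by a common power of $d_i$, they extend to sections of a line bundle on $Y$. The derived vanishing locus $B_i$ of these sections is disjoint from $Y_i$.

Let $X'\to Y$ be obtained by blowing up the pullbacks of $B_1,\dots,B_r$ in turn. By Theorem~\ref{thm:KR}(3), $X'$ is closed in $Y\times\prod_j\Pb^{n_j}$, and over $Y_i$ its $i$th projective coordinate is $\phi_i$. So the map from $X'\times_YY_i$ to $S\times\prod_j\Pb^{n_j}$ is a closed embedding into $Y_i\times\prod_{j\neq i}\Pb^{n_j}$, followed by the product of $\phi_i$ with the identity. Composing with the Segre embedding gives $\phi$.
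\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (3)]
Part (3) is Proposition~\ref{prop:cover}(1). For (1), we apply Proposition~\ref{prop:cover}(2) twice. The first application, with any finite affine cover, gives $X_1\to X$ and a proper morphism $X_1\to\Pb^N_S$ with finite fibres, which is therefore finite. Consequently, any finite set of points of $X_1$ lying over one affine open of $S$ is contained in an affine open of $X_1$.

By quasi-compactness, $X_1$ then has a finite affine cover $U_i$ such that the $U_i\times_SU_i$ cover $X_1\times_SX_1$. Apply the proposition to this cover, obtaining $\pi\colon X'\to X_1$ and $\phi\colon X'\to\Pb^{N'}_S$. The opens $\pi^{-1}(U_i)\times_S\pi^{-1}(U_i)$ cover $X'\times_SX'$, and $\phi$ is an embedding on each $\pi^{-1}(U_i)$. Hence $\phi_\cl$ is a proper monomorphism, that is, a closed embedding.
\end{proof}

\begin{rem}\label{rem:birational}
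Suppose that $S$ is the spectrum of a noetherian ring. Then the centers above can be chosen to avoid the generic points of $X$. Indeed, every point of a noetherian scheme has an affine neighborhood containing all generic points, and we use such neighborhoods in the first application. In the second, every finite subset of $X_1$ lies in an affine open, so we may again require each $U_i$ to contain the generic points of $X$.
\end{rem}

\subsection{The case of algebraic spaces}\label{subsect:spaces}

Call a classical algebraic space \emph{AF} if each finite set of its points lies in an affine open. Quasi-projective schemes over a ring are AF, and so are open subsets of AF schemes. We include a proof of the following well-known fact.

\begin{lem}\label{lem:AF}
A noetherian algebraic space $Y$ that is the union of two AF closed subspaces $Y_1$ and $Y_2$ is AF. In particular, it is a scheme.
\end{lem}
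\begin{proof}
Let $F$ be a finite set of points, and put $F_i=F\cap Y_i$ and $Y_{12}=Y_1\cap Y_2$. Choose affine opens $F_1\subset A_1\subset Y_1$ and then $F_2\subset A_2\subset Y_2$ with $A_2\cap Y_{12}\subset A_1$. By prime avoidance, there is a function $a_1$ on $A_1$ that vanishes on the closed set $(A_1\cap Y_{12})\setminus A_2$ and at no point of $F_1$. Its restriction to $A_2\cap Y_{12}$ lifts to a function $a_2$ on $A_2$. By prime avoidance for cosets of an ideal, we can choose $a_2$ to vanish at no point of $F_2$. The affines $(A_1)_{a_1}$ and $(A_2)_{a_2}$ have the same intersection with $Y_{12}$, so their union is open in $Y$. It contains $F$, and it is affine by Chevalley's theorem \cite[III.4.1]{Kn}, since it receives a finite surjection from an affine scheme.
\end{proof}

\begin{prop}\label{prop:scheme}
Let $X$ be a separated derived algebraic space of finite type over a noetherian ring. Then there is a blowup sequence $X'\to X$, which is an isomorphism over a dense open subset, such that $X'$ is a derived scheme.
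\end{prop}
\begin{proof}
By the classical Chow's lemma, every reduced closed subspace of $X_\cl$ becomes quasi-projective after blowing up an ideal with nowhere dense vanishing set \cite[I, 5.7.12--5.7.14]{RG}. Noetherian induction thus gives reduced closed subspaces
\[
\emptyset=T_0\subset T_1\subset\dots\subset T_n=X_{\mathrm{red}}
\]
and ideals $I_i$ on $X$ with $\Van(I_i)\subset T_{i-1}$, such that $C_i=T_i\setminus T_{i-1}$ is dense in $T_i$ and $\Bl_{I_i}(T_i)$ is quasi-projective.

For $i=1,\dots,n$ in turn, apply Theorem~\ref{thm:cartier} to the pullbacks of $X\setminus T_{i-1}$ and $I_i$. After the $i$th step, all centers so far lie over $T_{i-1}$, so $C_i$ is unchanged. Its reduced closure $\ol C_i$ lies in the closure of the preimage of $X\setminus T_{i-1}$. Hence $I_i$ is invertible on $\ol C_i$, and we obtain a morphism $\ol C_i\to\Bl_{I_i}(T_i)$. It has a relatively ample line bundle because $\ol C_i\to T_i$ has one. So $\ol C_i$ is a quasi-projective scheme, and so are its reduced preimages in all later blowups.

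After the $i$th step, the preimage of $T_i$ is the union of $\ol C_i$ and the preimage of $T_{i-1}$. At the end, $X'_\cl$ is therefore a finite union of quasi-projective closed subspaces. By Lemma~\ref{lem:AF} it is a scheme, and so $X'$ is a derived scheme. The map $X'\to X$ is an isomorphism over $C_n$.
\end{proof}

Theorem~\ref{thm:main}(2) follows from Proposition~\ref{prop:scheme}, Theorem~\ref{thm:main}(1) and Remark~\ref{rem:birational}.

\begin{cor}\label{cor:perf}
Let $X$ be a proper derived algebraic space over a noetherian ring $A$. Then there is a projective derived $A$-scheme $X'$ and a fully faithful functor $\pi^*\colon\Perf(X)\to\Perf(X')$ that has a right adjoint. In particular, $K(X)$ is a direct summand of $K(X')$.
\end{cor}
\begin{proof}
For a derived blowup $b$, the functor $b_*$ preserves perfect complexes by Theorem~\ref{thm:KR}(3), and $b_*\Oc\simeq\Oc$ by base change from the blowup of the origin in $\Ab^c$ (see also \cite{Kh1}). By the projection formula, $\pi_*\pi^*$ is the identity for every blowup sequence $\pi$. Now apply Theorem~\ref{thm:main}(2).
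\end{proof}

\section{The motivic Steenrod problem without projectivity}

We construct the Gysin maps in Section~\ref{subsect:gysin}, treat the rational Steenrod problem in Section~\ref{subsect:rational}, and turn to cobordism in Section~\ref{subsect:cob}.

\subsection{Gysin maps along proper derived-lci maps}\label{subsect:gysin}

Fix a derived scheme $S$ and an oriented homotopy commutative ring object $\Ebf$ of $\MS^\dbe_S$, the category of motivic spectra with derived blowup excision \cite[Appendix~B]{AS}. In this subsection, all derived schemes are almost of finite presentation over $S$. Our starting point is the following result \cite[\S 2.3]{AS}, which rests on \cite{Ta}.

\begin{thm}[Tang, Annala--Shin]\label{thm:AS}
A projective derived-lci map $f\colon V\to X$ of virtual relative dimension $d$ induces homomorphisms $f_!\colon\Ebf^{a,b}(V)\to\Ebf^{a-2d,b-d}(X)$. They are functorial, satisfy base change and the projection formula, and commute with orientation preserving ring maps. Moreover,
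\begin{enumerate}
\item if $i\colon Z\hook X$ is the derived vanishing locus of a section of a vector bundle $\Ec$ of rank $r$, then $i_!(1)=c_r(\Ec)$;
\item the projection $p\colon\Pb^n_X\to X$ satisfies $p_!(c_1(\Oc(1))^n)=1$.
\end{enumerate}
\end{thm}

\begin{defn}
Let $\Cyc^*(X)\subset\Ebf^{2*,*}(X)$ be the subgroup generated by the classes $f_!(1_V)$ of projective derived-lci maps $f\colon V\to X$.
\end{defn}

By Theorem~\ref{thm:AS}, this is a graded subring. It contains the first Chern classes of line bundles, and it is preserved by pullbacks and by projective Gysin maps.

\begin{lem}\label{lem:unit}
If $u\in\Cyc^0(X)$ is Zariski locally equal to $1$, then $u$ is a unit of $\Cyc^0(X)$.
\end{lem}
\begin{proof}
If two classes vanish on opens $O_1$ and $O_2$ respectively, then their product vanishes on $O_1\cup O_2$, by the relative cup product and Zariski descent. As $X$ is quasi-compact, $1-u$ is nilpotent.
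\end{proof}

\begin{lem}\label{lem:koszul}
If $b$ is the blowup of the derived vanishing locus of functions $t_1,\dots,t_c$ on $X$, then $b_!(1)=1$.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:KR}(3) and Theorem~\ref{thm:AS}(1), $b_!(1)$ is the pushforward of $c_{c-1}(Q)$ from $\Pb^{c-1}_X$. This does not depend on the $t_i$. For the functions $1,0,\dots,0$, the map $b$ is an isomorphism.
\end{proof}

\begin{defn}
A \emph{projective cover} of a proper derived-lci map $f\colon V\to X$ is a projective derived-lci map $\pi\colon V'\to V$ of virtual relative dimension $0$ such that $f\pi$ is projective, together with a class $\theta\in\Cyc^0(V')$ such that $\pi_!(\theta)=1$.
\end{defn}

\begin{lem}\label{lem:exists}
Every proper derived-lci map has a projective cover.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:main}(1), there is a blowup sequence $\pi\colon V'\to V$ such that $f\pi$ is projective. Then $\pi$ is projective, as $f$ is separated. We show, by induction on the number of blowups, that every projective blowup sequence admits a class $\theta$.

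Write $\pi=b\pi_1$, where $b$ is the first blowup. The map $b$ need not be projective, but $\pi_1$ is, so there is a class $\theta_1\in\Cyc^0(V')$ with $\pi_{1!}(\theta_1)=1$. Set $u=\pi_!(\theta_1)$. Zariski locally on $V$, the map $b$ is as in Lemma~\ref{lem:koszul}, and there $u=b_!\pi_{1!}(\theta_1)=1$. By Lemma~\ref{lem:unit}, we may take $\theta=\theta_1\cdot\pi^*(u^{-1})$.
\end{proof}

Given a projective cover $(\pi,\theta)$ of $f$, we define
\begin{equation}\label{eq:gysin}
f_!(\alpha):=(f\pi)_!\big(\theta\cdot\pi^*\alpha\big).
\end{equation}

\begin{lem}\label{lem:key}
Let $g\colon W\to V$ be a derived-lci map such that $fg$ is projective. Then $f_!\circ g_!=(fg)_!$.
\end{lem}
\begin{proof}
The map $g$ is projective. Let $\pi'$ and $g'$ be the projections from $W\times_VV'$ to $W$ and $V'$. Using only projective Gysin maps, we compute
\begin{align*}
f_!(g_!\beta)&=(f\pi)_!\big(\theta\cdot g'_!\pi'^*\beta\big)
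=(f\pi g')_!\big(g'^*\theta\cdot\pi'^*\beta\big)\\
&=(fg)_!\big(\pi'_!g'^*\theta\cdot\beta\big)
=(fg)_!\big(g^*\pi_!\theta\cdot\beta\big)=(fg)_!(\beta).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steenrod}(1) and (2)]
For any projective cover, $\pi_!$ is surjective, since $\alpha=\pi_!(\theta\cdot\pi^*\alpha)$. Taking for $g$ in Lemma~\ref{lem:key} a second projective cover, we see that $f_!$ does not depend on the cover. Surjectivity also shows that functoriality leaves no other choice for $f_!$. If $f$ is projective, then the cover $(\mathrm{id},1)$ recovers the original map.

Projective covers are preserved by base change and by orientation preserving ring maps. Hence base change, naturality and the projection formula follow from Eq.~\eqref{eq:gysin} and Theorem~\ref{thm:AS}. For functoriality, let $h\colon X\to Y$ be proper and derived-lci, and let $(\pi,\theta)$ be a projective cover of $hf$. Then $f\pi$ is projective, and Lemma~\ref{lem:key} gives
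\[
(hf)_!\pi_!=(hf\pi)_!=h_!(f\pi)_!=h_!f_!\pi_!.
\]
Thus $(hf)_!=h_!f_!$. Finally, Eq.~\eqref{eq:gysin} shows that $f_!$ maps $\Cyc^*(V)$ into $\Cyc^*(X)$, which proves (2).
\end{proof}

\begin{cor}\label{cor:descend}
Let $h\colon Y\to X$ be a composition of derived blowups and of projective bundles of vector bundles of constant positive rank. If $\alpha\in\Ebf^{2*,*}(X)\otimes\Qb$ satisfies $h^*\alpha\in\Cyc^*(Y)\otimes\Qb$, then $\alpha\in\Cyc^*(X)\otimes\Qb$. The same holds integrally.
\end{cor}
\begin{proof}
It suffices to treat a single step. Let $\theta=1$ for a blowup, and $\theta=c_1(\Oc(1))^n$ for a $\Pb^n$-bundle. Then $u=h_!(\theta)$ lies in $\Cyc^0(X)$ and is locally $1$, so it is a unit of $\Cyc^0(X)$. We conclude by the identity $\alpha=u^{-1}\cdot h_!(\theta\cdot h^*\alpha)$.
\end{proof}

\subsection{Rational coefficients}\label{subsect:rational}

Let $X$ be a scheme over a field $k$. Motivic cohomology of derived $k$-schemes satisfies Nisnevich descent, derived blowup excision and the projective bundle formula. It is therefore represented by an oriented ring object of $\MS^\dbe_X$ \cite[\S 2.1, Appendix~C]{AS}, and Section~\ref{subsect:gysin} applies with $S=X$. We use two further results.
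\begin{enumerate}
\item The motivic filtration splits rationally: there is a natural equivalence $K(Y)_\Qb\simeq\bigoplus_n\Qb(n)^\mot(Y)[2n]$ for classical $k$-schemes $Y$ \cite[Theorem~1.1(2) and \S 4]{EM}. We denote its components by $\ch_n$.
\item Connective $K$-theory of animated $k$-algebras is left Kan extended from smooth $k$-algebras. This is due to Bhatt--Lurie, see \cite[Appendix~A]{EHKSY}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:steenrod}(3)]
By (2), the restriction of $\ch_n$ to smooth algebras extends uniquely to a map from connective $K$-theory to $\Qb(n)^\mot[2n]$ on animated $k$-algebras. On classical algebras it agrees with the original map, again by (2). By Zariski descent, we obtain natural homomorphisms
\[
\ch_n\colon K_0(Y)\to\CH^n(Y)\otimes\Qb
\]
for all derived $k$-schemes $Y$. For the classical scheme $X$, the image spans the target by (1).

On line bundles, $\ch_n$ is given by a class in $H^{2n,n}_\mot(\mathrm B\Gb_m;\Qb)$. The Zariski sheaf $\mathrm B\Gb_m$ is the colimit of the smooth schemes $\Gb_m^j$ in its bar construction, so this group is the usual one, spanned by $c_1^n$. Thus $\ch_n(L)$ is a rational multiple of $c_1(L)^n$, and lies in $\Cyc^n(Y)\otimes\Qb$.

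The same then holds for $\ch_n(\Ec)$ for every vector bundle $\Ec$. Indeed, after decomposing $Y$ into open and closed pieces we may assume that $\Ec$ has constant rank, and we apply Corollary~\ref{cor:descend} to its flag bundle.

Now let $\xi\in K_0(X)$, and choose $\pi\colon X'\to X$ as in Theorem~\ref{thm:main}(3). By Lemma~\ref{lem:ample}(3), $\pi^*\xi$ is a difference of vector bundles. Hence $\pi^*\ch_n(\xi)$ lies in $\Cyc^n(X')\otimes\Qb$, and so $\ch_n(\xi)\in\Cyc^n(X)\otimes\Qb$ by Corollary~\ref{cor:descend}.
\end{proof}

\subsection{Precobordism without ample line bundles}\label{subsect:cob}

Here, all derived schemes are noetherian and of finite Krull dimension. As in \cite{An}, the ring $\PCob^*(X)$ is generated by the proper derived-lci maps $V\to X$ that have a relatively ample line bundle. The relations are additivity in disjoint unions, and
\begin{equation}\label{eq:dpr}
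[W_0]=[A]+[B]-[\Pb_{A\cap B}(\Oc(A)\oplus\Oc)]
\end{equation}
for every such map $W\to\Pb^1\times X$ whose fibre over $\infty$ is a sum $A+B$ of virtual Cartier divisors. Base change defines pullbacks, and composition defines pushforwards along maps of the same kind. They satisfy base change and the projection formula.

Sending $f\colon V\to X$ to $[f_*\Oc_V]$ defines a ring homomorphism $\PCob^*(X)\to K_0(X)$, because $[\Oc_{W_0}]=[\Oc_A]+[\Oc_B]-[\Oc_{A\cap B}]$ in $K_0(W)$. It commutes with pullbacks and pushforwards. The Lazard ring $\Lb$ acts on $\PCob^*(X)$ through $\PCob^*(\Spec\,\Zb)$, and $\Zb_m$ denotes $\Zb$ with the multiplicative formal group law.

\begin{thm}\label{thm:CF}
Let $X$ be a noetherian derived scheme of finite Krull dimension, and let $\Ec$ be a vector bundle of rank $r$ on $X$. Then the maps
\[
\Zb_m\otimes_\Lb\PCob^*(X)\to K_0(X)
\qquad\text{and}\qquad
\bigoplus_{i=0}^{r-1}\PCob^{*-i}(X)\to\PCob^*(\Pb(\Ec)),
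\]
the second of which is given by the powers of $c_1(\Oc(1))$, are isomorphisms.
\end{thm}
\begin{proof}
If $X$ has an ample family, both statements are theorems of Annala \cite{An,AnT}. In general, choose $\pi\colon X'\to X$ as in Theorem~\ref{thm:main}(3). It suffices to find $\theta\in\PCob^0(X')$ with $\pi_!(\theta)=1$. Indeed, $\pi_!(\theta\cdot-)$ is then left inverse to $\pi^*$, compatibly with base change and with the map to $K_0$. So both maps for $X$ are retracts of the corresponding maps for $X'$, and a retract of an isomorphism is an isomorphism.

By the projection formula, it is enough to show that $1$ is in the image of $b_!$ for each blowup $b\colon\Bl_Z(Y)\to Y$ in the sequence. Apply Eq.~\eqref{eq:dpr} to $W=\Bl_{\infty\times Z}(\Pb^1\times Y)$. By Theorem~\ref{thm:KR}(4), we have $W_0=Y$, $A=\Bl_Z(Y)$ and $B=\Pb(N\oplus\Oc)$. The first and third terms on the right are pushed forward from $A$. A line subbundle of $N$ gives a section of $\Pb(N)\to Z$, and hence a factorization of $B\to Y$ through the derived-lci map
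\[
\Pb(N\oplus\Oc)\to Z\hook\Pb(N)\hook A.
\]
So the second term is pushed forward from $A$ as well.
\end{proof}

\section{Discussion}

\subsection{Transfers and cycle models for the Chow ring}

Annala and Shin ask for the largest class of morphisms along which the Chow rings of singular schemes have transfers, and whether these rings have a cycle theoretic model \cite[\S 5.1]{AS}. By Theorem~\ref{thm:steenrod}, transfers exist along all proper derived-lci maps, and these maps supply enough cycles rationally. We do not obtain an integral model. In fact, Theorem~\ref{thm:steenrod}(2) shows that passing from projective to proper maps cannot produce one.

The restriction to schemes over a field in Theorem~\ref{thm:steenrod}(3) comes only from the properties of motivic cohomology that we quote. Theorems~\ref{thm:main}, \ref{thm:cartier} and \ref{thm:CF} hold in mixed characteristic.

\subsection{Stacks}

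Our proof uses that, on each chart, ideals are generated by sections of line bundles that are defined globally. On a stack, one would need vector bundles on which the stabilizers act non-trivially, and these would have to be extended across the boundary together with their sections.

\begin{quest}
Does every qcqs derived Deligne--Mumford stack with finite diagonal acquire the resolution property after finitely many derived blowups along derived regular embeddings?
\end{quest}

\begin{thebibliography}{EHKSY}

\bibitem[6FF]{6FF} \emph{Grothendieck's six-functor formalism for non-$\Ab^1$-invariant motivic theory}, arXiv:2612.38029.

\bibitem[An1]{An} T.~Annala, \emph{Base independent algebraic cobordism}, J. Pure Appl. Algebra \textbf{226} (2022), arXiv:2012.08814.

\bibitem[An2]{AnT} T.~Annala, \emph{Derived algebraic cobordism}, Ph.D. thesis, University of British Columbia, 2022.

\bibitem[AE]{AE} T.~Annala and E.~Elmanto, \emph{Motivic Steenrod operations at the characteristic via infinite ramification}, arXiv:2506.05585.

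\bibitem[AS]{AS} T.~Annala and T.~Shin, \emph{Motivic Steenrod problem away from the characteristic}, arXiv preprint, 2024.

\bibitem[CMS]{CMS} \emph{Categorical motivic spectra and categorical motives}, arXiv:2612.38636.

\bibitem[EHKSY]{EHKSY} E.~Elmanto, M.~Hoyois, A.~A. Khan, V.~Sosnilo and M.~Yakerson, \emph{Modules over algebraic cobordism}, Forum Math. Pi \textbf{8} (2020), e14.

\bibitem[EM]{EM} E.~Elmanto and M.~Morrow, \emph{Motivic cohomology of equicharacteristic schemes}, arXiv:2309.08463.

\bibitem[FG]{FG} W.~Fulton and H.~Gillet, \emph{Riemann--Roch for general algebraic varieties}, Bull. Soc. Math. France \textbf{111} (1983), 287--300.

\bibitem[KeST]{KeST} S.~Kelly, S.~Saito and G.~Tamme, \emph{On pro-cdh descent on derived schemes}, arXiv:2407.04378.

\bibitem[KST]{KST} M.~Kerz, F.~Strunk and G.~Tamme, \emph{Algebraic $K$-theory and descent for blow-ups}, Invent. Math. \textbf{211} (2018), 523--577.

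\bibitem[Kh1]{Kh1} A.~A. Khan, \emph{Algebraic $K$-theory of quasi-smooth blow-ups and cdh descent}, Ann. H. Lebesgue \textbf{3} (2020), 1091--1116.

\bibitem[Kh2]{Kh2} A.~A. Khan, \emph{Virtual fundamental classes of derived stacks I}, arXiv:1909.01332.

\bibitem[KR]{KR} A.~A. Khan and D.~Rydh, \emph{Virtual Cartier divisors and blow-ups}, arXiv:1802.05702.

\bibitem[Kn]{Kn} D.~Knutson, \emph{Algebraic spaces}, Lecture Notes in Math. 203, Springer, 1971.

\bibitem[MK]{MK} N.~Mohan Kumar, \emph{Complete intersections}, J. Math. Kyoto Univ. \textbf{17} (1977), 533--538.

\bibitem[RG]{RG} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[Ry]{Ry} D.~Rydh, \emph{\'Etale d\'evissage, descent and pushouts of stacks}, J. Algebra \textbf{331} (2011), 194--223.

\bibitem[SAG]{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, 2018.

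\bibitem[Sch]{Sch} S.~Schr\"oer, \emph{On non-projective normal surfaces}, Manuscripta Math. \textbf{100} (1999), 317--321.

\bibitem[Sta]{Stacks} The Stacks project authors, \emph{The Stacks project}.

\bibitem[Ta]{Ta} L.~Tang, \emph{The $\mathbf P^1$-motivic Gysin map}, arXiv:2604.24888.

\bibitem[Th]{Th} R.~Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954), 17--86.

\bibitem[TT]{TT} R.~W. Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.

\end{thebibliography}

\end{document}
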